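# The value of playing against a stationary opponent is not computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest long-run average payoff that a player can guarantee in a finite zero-sum stochastic game when his opponent must use a stationary strategy. This is also the average-reward value of an $s$-rectangular robust Markov decision process with polyhedral uncertainty. We prove that no algorithm approximates it, even when states and actions are perfectly observed. By contrast, the discounted value and the long-run value against an unrestricted opponent are computable. It follows that one cannot decide whether the stationarity of the opponent is worth anything. For polyhedral uncertainty sets that are not rectangular, we show that no algorithm distinguishes a robust reachability probability near 0 from one near 1.

## 1. Introduction

This paper is about what a player can achieve in a stochastic game once he knows that his opponent is stationary. The question comes from robust Markov decision processes (MDPs), where nature commits to one transition function and the decision maker may use any history-dependent policy [19, 8].

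Grand-Clément and Vieille [9] ask how simply the first player (P1) can secure the discounted value, for all small discount rates, against a stationary second player (P2). They show that two-state automata suffice in product absorbing games, and that in other absorbing games P1 must react to P2's actions. Their threshold on the discount rate is uniform over P2's strategies, so the best available guarantee is the classical value of Mertens and Neyman [12]. The average-reward criterion imposes no such uniformity. P1 then has time to learn P2's strategy, and may obtain strictly more.

The resulting value is understood in two situations. For $sa$-rectangular uncertainty, it equals the limit of the discounted values and stationary policies attain it [8]; see [18] for the associated Bellman theory. Under communication assumptions, it equals the smallest optimal gain among the candidate transition functions [16, 17]. Wang and Si [16] also point out that it need not be given by the robust Bellman equation. To our knowledge, no characterization or approximation method is known for general $s$-rectangular problems.

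We show that no effective characterization and no approximation method exist. There is no algorithm that separates the finite games in which this value is at most 0 from those in which it is at least 1. Restricting P2 to his simplest strategies thus turns a computable problem into an uncomputable one.

Inapproximability is known for partially observable MDPs [11], where a hidden state keeps moving and can be reset. Here the state is observed, and the only unknown is a parameter drawn once. When this parameter has finitely many possible values, the value can be approximated, even for parity objectives [4]; see also [3]. The continuum of stationary strategies is therefore essential.

The proof makes P2 write an infinite computation in the digits of finitely many real numbers. We borrow the arithmetic coding of machines from Minsky [13] and Conway [6]. The use of self-affine sets to obtain undecidable *exact* questions goes back to Dube [7]; see also [10]. For inapproximability, a wrong digit must cost P2 a fixed amount however deep it lies. This is the role of Lemma 3.3. To enforce the construction inside a stochastic game, we use copies of the Big Match [2] with the roles of the players exchanged.

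**Outline.** Section 2 gives the model and states the results. Section 3 constructs an undecidable guessing problem. Section 4 turns it into a stochastic game. Section 5 treats robust MDPs.

## 2. Setup and main results

### 2.1. Setup

A game $\Gamma$ has a finite state set $S$, an initial state, finite action sets $A$ and $B$, rewards $r(s,a,b)$ and transitions $p(\cdot\mid s,a,b)$. All data are rational. We let action sets depend on the state; duplicating actions removes this dependence without changing any value below.

Actions are chosen simultaneously, and both players observe all past states and actions. P1 maximizes and uses an arbitrary behavior strategy $\sigma$. By Kuhn's theorem he may also randomize over such strategies. P2 uses a stationary strategy $y\in\Delta(B)^S$.

Let $r_t$ be the reward in stage $t$, and set
$$\bar r_\lambda=\lambda\sum_{t\ge1}(1-\lambda)^{t-1}r_t,\qquad \gamma_\lambda(\sigma,y)=\mathbf E_{\sigma,y}[\bar r_\lambda].$$
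We write $v_\lambda$ for the discounted value at the initial state [15]. We use two known facts about $v=\lim_{\lambda\to0}v_\lambda$, which exists by [1].

- The number $v$ is algebraic, and its sign can be decided from the data [5, 14].
- For each $\varepsilon>0$, P1 has a strategy under which the expected lower limit of the average reward is at least $v-\varepsilon$, whatever P2 does [12].

### 2.2. Definitions

There are three usual lower long-run evaluations. By Fatou's lemma and the Abelian inequality,
$$\mathbf E_{\sigma,y}\Big[\liminf_{n}\frac1n\sum_{t\le n}r_t\Big]\ \le\ \liminf_n\mathbf E_{\sigma,y}\Big[\frac1n\sum_{t\le n}r_t\Big]\ \le\ \liminf_{\lambda\to0}\gamma_\lambda(\sigma,y).\tag{2.1}$$
Let $\gamma(\sigma,y)$ denote any one of them. We prove all lower bounds for the first and all upper bounds for the third, so the choice does not matter.

**Definition 2.1.** The *value against a stationary opponent* is $V(\Gamma)=\sup_\sigma\inf_y\gamma(\sigma,y)$.

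By [12], $V\ge v$. The inequality can be strict. Consider one non-absorbing state, in which P1 earns 0 with action Safe and 1 with action Bold. If P2 plays Wait, the state does not change. If P2 plays Go, then with probability $\frac12$ the game is absorbed, with payoff 1 after Safe and 0 after Bold.

Here $v=\frac12$: P1 can mix evenly, and P2 can play Go with probability $2\lambda/(1-\lambda)$. Now let P1 always play Safe with probability $\frac13$. With probability $\frac23$, let him play Bold until he sees Go, and Safe afterwards. A stationary opponent who plays Go once will play it again, so P1 obtains $\frac23$ against every $y$.

### 2.3. Main results

An algorithm *separates* two classes of instances if it halts on each instance of either class and says to which class it belongs.

**Theorem 2.2.** *No algorithm separates the games with $V(\Gamma)\le0$ from the games with $V(\Gamma)\ge1$. In particular, no algorithm computes $V(\Gamma)$ within $\varepsilon$ from $\Gamma$ and $\varepsilon$.*

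**Corollary 2.3.** *No algorithm separates the games with $V=v$ from the games with $V\ge v+1$.*

Both statements carry over to $s$-rectangular robust MDPs with polyhedral uncertainty (Section 5). Without rectangularity, the gap can be made as large as possible.

**Theorem 2.4.** *Let $0<\varepsilon<\frac12$. Consider robust MDPs whose uncertainty set is a rational polytope, and whose reward is 1 in one absorbing state and 0 elsewhere. No algorithm separates those with value at most $\varepsilon$ from those with value at least $1-\varepsilon$.*

## 3. A guessing problem

In the problem of this section, P2 hides a point $\theta$ of a set $X$. P1 is shown some coordinates of $\theta$ and must guess the sign of another. A *question* $j$ consists of a set $I_j$ of coordinates, called its *view*, and one more coordinate $\zeta_j(\theta)$, called its *secret*.

**Proposition 3.1.** *There are an undecidable set $\mathcal N$ of nonnegative integers, a dimension $m$, a finite set $J$ of questions, and an algorithm that maps each $n$ to a set $X_n\subset[-2,2]^m$, with the following properties. The set $X_n$ is given by weak rational linear inequalities combined with "and" and "or". Every secret equals $\pm1$ on $X_n$. Moreover:*

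1. *If $n\in\mathcal N$, there is a probability $\mu$ on $X_n$ under which, for each $j$, the secret $\zeta_j$ has mean zero and is independent of $\theta_{I_j}$.*
2. *If $n\notin\mathcal N$, there are continuous functions $\varphi_j:\mathbf R^{I_j}\to[-1,1]$ such that*
$$\sum_{j\in J}\zeta_j(\theta)\,\varphi_j(\theta_{I_j})\ge\tfrac16\quad\text{for all }\theta\in X_n.$$

The constant $\frac16$ does not depend on $n$. The rest of the section proves the proposition.

### 3.1. An undecidable set

A *rule* is a quadruple of integers $(\alpha,\beta,\alpha',\beta')$ with $0\le\beta<\alpha$ and $0\le\beta'<\alpha'$. A finite set of rules defines a graph on $\{0,1,2,\dots\}$, with edges $\{\alpha k+\beta,\alpha'k+\beta'\}$ for $k\ge0$. Let $\mathcal N$ be the set of vertices that are the smallest in their connected component.

**Lemma 3.2.** *For some finite set of rules, $\mathcal N$ is undecidable.*

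*Proof.* Take a register machine whose set of halting inputs is undecidable [13]. Store the registers as the exponents of distinct primes $\pi\ge5$ in an integer $k$, with the input as the exponent of 5. Each instruction either multiplies $k$ by some $\pi$, or tests whether $\pi$ divides $k$ and divides by $\pi$ if so. It then jumps to the appropriate state.

Add a new state 0, which no old instruction leads to. In state 0, replace an even $k$ by $15k/2$ and stay; if $k$ is odd, go to the starting state. In the halting state, replace $k$ by $\lfloor k/2\rfloor$ and stay.

Number the states $0,\dots,c-1$, and identify state $i$ and integer $k$ with the vertex $ck+i$. One step of the machine is then a map on the vertices. Its graph is given by finitely many rules, obtained by splitting $k$ into residue classes. Two vertices are connected exactly when their forward orbits meet.

Consider the vertex $c2^x$. Its orbit loads the input $x$ and runs the machine. If the machine halts, the orbit reaches a vertex below $c$, so $c2^x\notin\mathcal N$.

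Suppose that the machine does not halt. The halting state and the value $k=0$ both persist along orbits, so neither occurs in the component of $c2^x$. On this component, each step preserves the sum of the exponents of 2 and 3 in $k$. Hence $k\ge2^x$ throughout the component, and $c2^x\in\mathcal N$. ∎

We fix such a set of rules.

### 3.2. Wrong digits produce ties

Let $E$ consist of 1 and of all the numbers $\alpha,\alpha'$ in the rules. We work in $\mathbf R^E$, writing $x[\alpha]$ for coordinate $\alpha$ of $x$. Let $\mathbf 1$ be the all-ones vector, $D=\mathrm{diag}(100^{-\alpha})_{\alpha\in E}$ and $Q=[-2,2]^E$. The *code* of a word $\omega=(\omega_l)_{l\ge0}$ of signs is $\sum_l\omega_lD^l\mathbf 1$. Set
$$C_k=\Big\{\sum_{l<k}\omega_lD^l\mathbf 1+D^k\rho\ :\ \omega_l=\pm1,\ \rho\in Q\Big\}.$$
The two boxes $\pm\mathbf 1+DQ$ are disjoint and lie in the interior of $Q=C_0$. So $C_k$ is a union of $2^k$ disjoint boxes, the sets $C_k$ decrease, and their intersection $C$ is the set of codes.

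Define the shift $T:C_1\to Q$ by $T(\pm\mathbf 1+D\rho)=\rho$. On codes, it deletes the first letter. The *depth* of $x\in Q$ is $d(x)=\sup\{k:x\in C_k\}$, which is infinite exactly on $C$.

We will use the following fact about integers $e_l$ with $|e_l|\le9$. If $e_{l_0}$ is the first nonzero one, then
$$\Big|\sum_le_l100^{-l}\Big|\ge0.9\cdot100^{-l_0}.\tag{3.1}$$

Let $F=\{-1,1\}^8$. A *register* is a tuple $(u_1,\dots,u_8)$ of vectors of $\mathbf R^E$. For $f\in F$ we set $x_f=\sum_if_iu_i$. The *content* of the register is $x_{(1,\dots,1)}$.

**Lemma 3.3.** *Suppose that $x_f\in Q$ for all $f\in F$, and that $k=\min_fd(x_f)$ is finite. Then there are orthogonal $f,g\in F$ such that $d(x_f)$ and $d(x_g)$ both lie in $\{k,k+1\}$.*

*Proof.* Call $f$ *good* if $d(x_f)\ge k+2$, and *bad* otherwise. Suppose that no two bad vectors are orthogonal.

Take eight pairwise orthogonal vectors of $F$, the rows of a Hadamard matrix. Their coordinatewise products with any $f\in F$ are again pairwise orthogonal, so at most one of these products is bad. Averaging over $f$ shows that at most one eighth of $F$ is bad.

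Hence, for each $i$, there are two good vectors that differ only in coordinate $i$. The vector $u_i$ is half the difference of the corresponding points, so
$$u_i=\sum_{l\le k+1}e_{l,i}D^l\mathbf 1+D^{k+2}\rho_i,\qquad e_{l,i}\in\{-1,0,1\},\quad\rho_i\in Q.$$
With $e_l=(e_{l,1},\dots,e_{l,8})$, we obtain for every $f\in F$
$$x_f=\sum_{l\le k+1}\langle f,e_l\rangle D^l\mathbf 1+D^{k+2}\rho_f,\qquad\rho_f\in8Q.\tag{3.2}$$

If $f$ is good, $x_f$ has a second expansion of this form, with digits $\omega_l=\pm1$ and remainder in $Q$. Comparing the two in coordinate 1 gives
$$\Big|\sum_{l\le k+1}(\langle f,e_l\rangle-\omega_l)100^{-l}\Big|\le18\cdot100^{-k-2}.$$
By (3.1), all the coefficients vanish. Thus, for each $l\le k+1$, the function $f\mapsto\langle f,e_l\rangle^2-1$ vanishes on at least seven eighths of $F$. In particular $e_l\neq0$.

Suppose that $e_l$ had two nonzero coordinates $i$ and $i'$. With the other six coordinates of $f$ fixed, the function above has coefficient $2e_{l,i}e_{l,i'}\ne0$ on $f_if_{i'}$. It is then nonzero for at least one of the four values of $(f_i,f_{i'})$, hence on a quarter of $F$. This is impossible.

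So $e_l$ is a signed unit vector, and $\langle f,e_l\rangle=\pm1$ for *every* $f$. Since $\pm\mathbf 1+D\rho_f\in Q$, (3.2) now gives $x_f\in C_{k+1}$ for every $f$. This contradicts the definition of $k$. ∎

### 3.3. Proof of Proposition 3.1

**The set $X_n$.** We use finitely many registers, and name their contents as follows:

- $a$ and $b$;
- $a^{\alpha,\beta}$ and $b^{\alpha,\beta}$, for $\alpha\in E$ and $0\le\beta<\alpha$;
- one content $z$ for each rule.

Let $\xi$ be the list of all the vectors $u_i$ of all the registers. We impose four conditions.

**(A)** In each register, $x_f\in C_1$ for all $f\in F$.

**(B)** For each $\alpha\in E$, $\ a[1]=\sum_{\beta<\alpha}100^{-\beta}a^{\alpha,\beta}[\alpha]$, and likewise for $b$.

**(C)** For each rule, $\ 2z[1]=a^{\alpha,\beta}[1]+b^{\alpha,\beta}[1]+a^{\alpha',\beta'}[1]-b^{\alpha',\beta'}[1]$.

**(D)** $100^{-n}\le|a[1]-b[1]|\le3\cdot100^{-n}$.

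A *link* $e$ consists of a register and an ordered pair $(f,g)$ of orthogonal vectors of $F$. For each link we add a sign $\zeta_e$ and a vector $w_e\in\mathbf R^E\times\mathbf R^E$, subject to
$$w_e=(x_f,x_g)\ \text{ if }\zeta_e=1,\qquad w_e=(Tx_f,x_g)\ \text{ if }\zeta_e=-1.$$
Let $X_n$ be the set of all $\theta=(\xi,(\zeta_e,w_e)_e)$ that satisfy these conditions. It has the required form. All its coordinates lie in $[-2,2]$, because each $u_i$ is half the difference of two points of $Q$.

Each link gives two questions, both with secret $\zeta_e$. One has view $w_e$ and the other has view $\xi$.

Suppose that all contents are codes, and let $a$ and $b$ code the words $\omega$ and $\omega'$. Set $\kappa_l=\omega_l\omega'_l$. By (3.1), the conditions then have the following meaning.

- (B) says that $a^{\alpha,\beta}$ and $b^{\alpha,\beta}$ code the subwords $(\omega_{\alpha k+\beta})_k$ and $(\omega'_{\alpha k+\beta})_k$.
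- (C) holds letter by letter. For four signs, $s_1+s_2+s_3-s_4=\pm2$ exactly when $s_1s_2=s_3s_4$. So (C) implies that $\kappa$ is constant on each component of the graph.
- (D) says that the first letter $-1$ of $\kappa$ is in position $n$. Indeed, if it is in position $l$, then $100^l|a[1]-b[1]|$ is within $2/99$ of 2.

Therefore
$$\text{if some point of $X_n$ has all its contents in $C$, then }n\in\mathcal N.\tag{3.3}$$

**The case $n\in\mathcal N$.** Let $\kappa=-1$ on the component of $n$, and $\kappa=1$ elsewhere. Call a random word *uniform* if its letters are independent fair signs. Draw a uniform word $\omega$ and set $\omega'_l=\kappa_l\omega_l$. Let the contents be the codes of $\omega$, $\omega'$, their subwords, and the words determined letter by letter by (C). Conditions (B)–(D) hold.

Each of these words is uniform. This is clear except for the word of a rule. Its $k$-th letter is $\omega_{\alpha k+\beta}$ if $\kappa=1$ on the $k$-th edge of the rule, and $\omega_{\alpha'k+\beta'}$ otherwise. Positions of the first kind are distinct and have $\kappa=1$. Positions of the second kind are distinct and have $\kappa=-1$. So these letters are independent.

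For a register whose content should code $\tilde\omega$, draw indices $i_0,i_1,\dots$ uniformly in $\{1,\dots,8\}$, independently of each other and of everything else. Set
$$u_i=\sum_{l:\,i_l=i}\tilde\omega_lD^l\mathbf 1.$$
Then $x_f$ codes the word $(\tilde\omega_lf_{i_l})_l$, so (A) holds and the content is as required. If $f$ and $g$ are orthogonal, the words coded by $x_f$ and $x_g$ are independent and uniform. Hence $(x_f,x_g)$ and $(Tx_f,x_g)$ have the same law.

Finally, draw the signs $\zeta_e$ fairly and independently of $\xi$. Each $\zeta_e$ is then independent of $\xi$, and also independent of $w_e$. This proves the first statement.

**The case $n\notin\mathcal N$.** By (3.3) and compactness, there is $\bar k$ such that every point of $X_n$ has a content of depth at most $\bar k-1$.

We first replace the depth by a continuous function. Let $\chi:Q\to[0,1]$ be continuous, equal to 1 on $C_1$ and to 0 on the boundary of $Q$. Set $\chi_k(x)=\chi(T^kx)$ on $C_k$, and $\chi_k(x)=0$ elsewhere. Each $\chi_k$ is continuous, as it vanishes on the boundary of each box of $C_k$. Let $\tilde d=\chi_0+\dots+\chi_{\bar k}$.

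For $x\in C_1$ we have $\tilde d(x)-\tilde d(Tx)=1-\chi_{\bar k+1}(x)\ge0$. If moreover $d(x)\le\bar k$, then
$$\tilde d(x)-\tilde d(Tx)=1\quad\text{and}\quad d(x)\le\tilde d(x)\le d(x)+1.\tag{3.4}$$
Let $\psi(x,x')$ be $(\tilde d(x)-\tilde d(x'))/3$, truncated to $[-1,1]$. For the two questions of a link $e$, use the functions
$$\psi(w_e)\qquad\text{and}\qquad-\tfrac12\big(\psi(x_f,x_g)+\psi(Tx_f,x_g)\big).$$
They are continuous functions of the respective views, and extend to the whole space by Tietze's theorem. For either value of $\zeta_e$, the two questions together contribute
$$\tfrac12\big(\psi(x_f,x_g)-\psi(Tx_f,x_g)\big)\ge0.$$
By Lemma 3.3, at each point of $X_n$ some link has $d(x_f),d(x_g)\le\bar k$ and $|d(x_f)-d(x_g)|\le1$. For this link, (3.4) shows that the truncation has no effect and that the contribution is $\frac16$. This proves the second statement. ∎

## 4. The value against a stationary opponent

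We now build from $X=X_n$ a game $\Gamma_n$ and an integer $N$, and prove the following.

**Proposition 4.1.** *If $n\notin\mathcal N$, then $V(\Gamma_n)\ge\frac1{20N}$. If $n\in\mathcal N$, then $V(\Gamma_n)\le\frac1{40N}$.*

P2 will encode $\theta$ in the orders of magnitude of small probabilities. P1 is assigned one test at random. It either checks a constraint of $X$ or asks a question of $J$. Different tests use the same states, so we must keep P1 from leaving his test. For this purpose each test lies behind a *door*, which is costly to cross the first time and free afterwards.

### 4.1. The game

For each question $j$, append two coordinates $\theta_{j+}=-\zeta_j$ and $\theta_{j-}=\zeta_j$, which belong to no view. We still write $m$ for the dimension. Distributing "or" over "and", describe $X$ by finitely many *clauses*
$$\max_{\ell\in c}\ell(\theta)\ge0,$$
where $c$ is a finite nonempty set of affine functions with integer coefficients. Include the clauses $2-\theta_i\ge0$ and $2+\theta_i\ge0$ for every $i$.

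**Coins and sites.** There is a reference coin 0, a coin $i$ for each coordinate, and some copies of these coins, introduced below. Each coin belongs to a state called its *site*. The coins $j+$ and $j-$ share the *secret site* of question $j$. Every other coin has its own site.

At a site, P2 plays either Wait or one of the coins of the site, in which case that coin *comes up*. Let $q_i$ be the probability of coin $i$ under $y$. The intended values are $q_i=q_0^{3+\theta_i}$.

**Races.** A *chain* is a nonempty list of coins, and its *weight* is the product of their probabilities. A *race* has one winning chain and one or more losing chains. We denote their weights by $q(\mathrm{win})$ and $q(\mathrm{lose})$.

There is one race for each clause $c$. Write each $\ell\in c$ as $\ell_0+\sum_{i\ge1}\ell_i(3+\theta_i)$, and set
$$k_0=1+\max\big(0,\max_{\ell\in c}\ell_0\big),\qquad k_i=\max\big(0,\max_{\ell\in c}\ell_i\big)\quad(i\ge1).$$
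The winning chain has $k_i$ copies of coin $i$, for each $i\ge0$. For each $\ell\in c$ there is a losing chain with $k_i-\ell_i$ copies of coin $i$, for each $i\ge0$. All these copies are distinct, and each clause has its own copies. If every copy has the probability of its original, and $q_i=q_0^{3+\theta_i}$, then the losing chain of $\ell$ satisfies
$$q(\mathrm{lose})/q(\mathrm{win})=q_0^{-\ell(\theta)}.\tag{4.1}$$

For each copy there are two more races, with one-coin chains. In one, the copy is winning and its original is losing. In the other, the roles are exchanged. No race uses the same site twice.

**Constants.** A *test* is a race or a question. Let $N-1$ be the number of tests, and set
$$H=400N^2,\quad K=4NH,\quad M=600K^2HN,\quad M_0=400KMN,\quad\delta=\frac1{100KN}.$$

**States and transitions.** Besides the sites, there are an initial state, a *door* and a *hub* for each test, and absorbing states, which we identify with their payoffs.

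*Initial state.* The reward is 0. The play moves to one of the $N-1$ doors or to site 0, each with probability $1/N$.

*Door $j$.* Rewards and transitions are given in Table 1. The door is *closed* if P2 plays Go with probability 0, and *open* otherwise.

| | Wait | Go |
|---|---|---|
| **Safe** | reward $-M$, stay | reward $-M$, move to hub $j$ |
| **Bold** | reward $M$, stay | reward $M$, absorption at $-K$ |

Table 1: A door.

*Hub $j$.* The reward is $K$, and P1 may stay idle.

- If $j$ is a race, P1 may *run*. The play then moves to the first site of a random chain. The winning chain is $H$ times less likely than each losing chain.
- If $j$ is a question, P1 may move to site 0, to the site of a coin $i\in I_j$, or to the secret site of $j$.

*Sites.* At each site used by test $j$, P1 has one action *labelled* $j$. The exception is the secret site of a question $j$, where he has two, the bets $\beta=\pm1$. Labelled actions have reward 0. An action labelled $j$ leads to door $j$, except in two cases.

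- The test is a race, and the coin of its chain comes up. The play then moves to the next site of the chain. If there is none, it is absorbed at $K+2N$ for the winning chain, and at $K$ for a losing chain.
- The action is a bet $\beta$, and coin $j+$ or $j-$ comes up. The play is then absorbed at $K+\beta$ or $K-\beta$, respectively.

*Site 0.* Here P1 also has actions Safe and Bold, with rewards $-M_0$ and $M_0$. Under these actions, the state is unchanged if P2 waits. If coin 0 comes up, the play is absorbed at $K$ after Safe and at $-K$ after Bold.

We call absorption at $-K$ *ruin*. If the play is absorbed without ruin, the *bonus* is the absorbing payoff minus $K$. Otherwise the bonus is 0. It always lies in $[-1,2N]$.

### 4.2. The lower bound

Let $n\notin\mathcal N$, and let $(\varphi_j)$ be given by Proposition 3.1.

We first define P1's *routine* in test $j$. He always plays Safe at door $j$, and only actions labelled $j$ at sites. On his $k$-th arrival at the hub he idles for $k$ stages before going on. In a race, he then runs.

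In a question, he visits site 0 until coin 0 comes up, and then does the same for each coin $i\in I_j$. Let $t_i$ be the number of visits needed for coin $i$, and set
$$\hat\theta_i=\frac{\ln t_i}{\ln(1+t_0)}-3.$$
He draws a bet $\beta$ with mean $\varphi_j(\hat\theta)$ and repeats it until absorption.

Suppose that door $j$ is open. The successive waiting times at the door are i.i.d. with finite mean, while the first $k$ idle periods last $k(k+1)/2$ stages. So on plays that are never absorbed, the average reward tends to $K$ almost surely. The routine therefore yields $K+W_j$, where $W_j$ is the expected bonus. The number $W_j$ depends only on the probabilities of the coins, and we use it whether or not the door is open. We have $W_j\ge0$ for races and $W_j\ge-1$ for questions.

**Lemma 4.2.** *There is $q^*\in(0,1)$ such that $\sum_jW_j\ge\frac17$ whenever $0<q_0<q^*$.*

*Proof.* Suppose first that $q(\mathrm{win})>H\sum q(\mathrm{lose})$ in some race $j$. This race is won with probability more than $\frac12$. Then $W_j\ge N$, and the sum over all tests is at least 1.

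Suppose now that $q(\mathrm{win})\le H\sum q(\mathrm{lose})$ in every race, and that $0<q_0<1$. The probabilities of a copy and of its original are within a factor $H$ of each other. The race of the clause $2-\theta_i\ge0$ has six copies of coin 0 as its winning chain, and a copy of coin $i$ in its only losing chain. Hence $q_i>0$, and we may define $\theta$ by $q_i=q_0^{3+\theta_i}$.

Equation (4.1) then holds up to a factor that depends only on the game. So there is a constant $c_0$ such that every clause satisfies
$$\max_{\ell\in c}\ell(\theta)\ge-c_0/\ln(1/q_0).$$

If the lemma were false, there would be a sequence of such probabilities with $q_0\to0$ and $\sum_jW_j<\frac17$. The points $\theta$ are bounded, so along a subsequence they converge to some $\theta^*$, which belongs to $X$.

A geometric variable $t$ with parameter $q$ satisfies $\mathbf P(\varepsilon\le qt\le1/\varepsilon)\ge1-2\varepsilon$. Hence $\hat\theta\to\theta^*_{I_j}$ in probability. Also $q_{j+}/q_{j-}=q_0^{\theta_{j+}-\theta_{j-}}$, and the exponent tends to $-2\zeta_j(\theta^*)$. For each question $j$ we obtain
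$$W_j=\mathbf E[\varphi_j(\hat\theta)]\,\frac{q_{j+}-q_{j-}}{q_{j+}+q_{j-}}\longrightarrow\zeta_j(\theta^*)\,\varphi_j(\theta^*_{I_j}).$$
These limits add up to at least $\frac16$, a contradiction. ∎

Choose $t^*$ with $(1-q^*)^{t^*}\le\frac12$. P1 privately decides to be *bold* with probability $\frac12+\delta$, and plays as follows.

- If the initial move leads to door $j$, he plays Bold forever if he is bold, and follows routine $j$ otherwise.
- If it leads to site 0, he plays Safe for $t^*$ stages. He then plays Bold forever if he is bold, and Safe forever otherwise.

Fix $y$, and condition on the initial move. A closed door yields $2\delta M\ge N$. An open door $j$ yields $-2\delta K+(\frac12-\delta)W_j$. Since $W_j\le2N$, the latter expression is a lower bound in both cases.

Site 0 yields $2\delta M_0\ge N$ if $q_0=0$. Otherwise it yields $K-(1+2\delta)K(1-q_0)^{t^*}$. This is always at least $-2\delta K$, and is at least $N-2\delta K$ if $q_0\ge q^*$.

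We add the $N$ conditional payoffs and use $2\delta KN=0.02$. If $0<q_0<q^*$, Lemma 4.2 gives a total of at least $0.49/7-0.02=0.05$. Otherwise, $\sum_jW_j\ge-N$ gives a total of at least $N-N/2-0.02\ge0.05$. Hence $\gamma(\sigma,y)\ge\frac1{20N}$ for every $y$.

### 4.3. The upper bound

Let $n\in\mathcal N$, let $\mu$ be given by Proposition 3.1, and fix $\sigma$. We show that $\inf_y\gamma(\sigma,y)\le\frac1{40N}$. We may assume that $\gamma(\sigma,y)\ge0$ for every $y$. By Fatou's lemma, whenever $y$ is drawn at random before the game starts,
$$\liminf_{\lambda\to0}\mathbf E[\bar r_\lambda]\ge0.\tag{4.2}$$
We use (4.2) to show that P1 must often play Bold, and then construct a random $y$ that exploits this.

**Step 1: the reference coin.** If the initial move leads to site 0, call *opening* the consecutive stages that follow, as long as the play is at site 0 and P1 uses Safe or Bold. Number these stages $t=0,1,\dots$.

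Let $y^0$ always play Wait. Under $y^0$, let $e_t$ be the probability that stage $t$ of the opening exists and P1 plays Bold in it, minus the same probability for Safe. All rewards outside the opening are at most $M$ under $y^0$, so
$$\gamma_\lambda(\sigma,y^0)\le M+(1-\lambda)M_0\sum_{t\ge0}\lambda(1-\lambda)^te_t.$$
By (4.2), the last sum is at least $-2M/M_0$ for all small $\lambda>0$. Let $q_0$ be such a $\lambda$, chosen so that $(K+2N)q_0\le\frac1{200N}$.

Let $E_0$ be the event that the play is absorbed during the opening. Let $E_0^+$ be the part of $E_0$ on which the last action is Bold. Under any $y$ with this $q_0$,
$$2\mathbf P(E_0^+)-\mathbf P(E_0)=\sum_{t\ge0}q_0(1-q_0)^te_t\ge-\frac{2M}{M_0}.\tag{4.3}$$

**Step 2: the other coins and the doors.** Draw $\theta$ from $\mu$. Set $q_i=q_0^{3+\theta_i}$, and give each copy the probability of its original. At every site, P2 then waits with probability at least $1-q_0\ge\frac12$. Independently, give the doors i.i.d. *levels* $U_j$, uniform on $\{1,\dots,H\}$.

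We choose numbers $\lambda_1,\dots,\lambda_H\in(0,1)$ one after the other. For $1\le h\le H+1$, let $\mathbf P^h$ be the joint law of $\theta$, the levels and the play when P2 acts as follows at door $j$. He plays Go with probability $\lambda_{U_j}$ if $U_j<h$, and closes the door otherwise. This law involves only $\lambda_1,\dots,\lambda_{h-1}$. The random strategy we will finally use is the one with law $\mathbf P=\mathbf P^{H+1}$.

Fix $h\le H$. Let $\tau$ be the first stage at a door of level at least $h$. Let $\epsilon_t=1$ if P1 plays Bold in stage $\tau+t$, and $\epsilon_t=-1$ otherwise. Set
$$\Phi_h(\lambda)=\mathbf E^h\Big[1_{\tau<\infty}\sum_{t\ge0}\lambda(1-\lambda)^t\epsilon_t\Big].$$

We examine the payoff under $\mathbf P^h$. On $\{\tau=\infty\}$, each use of Bold causes ruin with probability bounded away from 0. So Bold is used finitely often, and $\limsup_\lambda\bar r_\lambda\le K+2N\le2K$ almost surely on this event. On $\{\tau<\infty\}$, the play stays forever at a closed door, and $\bar r_\lambda-M\sum_t\lambda(1-\lambda)^t\epsilon_t\to0$.

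By (4.2), $\liminf_\lambda\Phi_h(\lambda)\ge-2K/M$. We choose $\lambda_h$ such that $\Phi_h(\lambda_h)\ge-3K/M$.

Let $E_h$ be the event that $\tau<\infty$ and that the door reached at $\tau$ has level exactly $h$. Under $\mathbf P^h$, the play depends on the levels only through the numbers $\min(U_j,h)$. So, given a play with $\tau<\infty$, the event $E_h$ has probability $1/(H-h+1)$.

Let $E_h^+$ be the part of $E_h$ on which P1 plays Bold when P2 first plays Go at this door. The laws $\mathbf P$ and $\mathbf P^h$ agree up to $\tau$. On $E_h$, under $\mathbf P$, P2 first waits exactly $t$ times with probability $\lambda_h(1-\lambda_h)^t$. Up to and including the stage of the first Go, P1 has seen only Wait at this door, and so behaves as under $\mathbf P^h$. Therefore
$$2\mathbf P(E_h^+)-\mathbf P(E_h)=\frac{\Phi_h(\lambda_h)}{H-h+1}\ge-\frac{3K}M.\tag{4.4}$$

**Step 3: the probability of ruin.** From now on we work under $\mathbf P$. An *accident* occurs if P1 ends the opening with a labelled action and coin 0 comes up in that very stage. Its probability is at most $q_0$. If neither $E_0$ nor an accident occurs, the play almost surely reaches a door.

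Let $j$ be the first door reached. P1 *deviates* if he later uses an action whose label is not $j$. Let $\mathcal D$ be the event that he deviates and $U_j<H$. The identity of the first door is independent of the levels, so P1 deviates with probability at most $\mathbf P(\mathcal D)+1/H$.

Reaching the first door implies $E_{U_j}$. Consider the first deviation, with label $j'$. With conditional probability at least $\frac12$, P2 waits and the play moves to door $j'$. This door has not been visited, so its level is still uniform given the history, $\theta$ and $U_j$. If $U_j<H$, then $U_{j'}>U_j$ with probability at least $1/H$, and in that case $E_{U_{j'}}$ occurs as well. Hence
$$\sum_{h=0}^H\mathbf P(E_h)\ge1-q_0+\frac{\mathbf P(\mathcal D)}{2H}.$$
The events $E_0^+,\dots,E_H^+$ are disjoint, and each implies ruin. Adding (4.3) and (4.4) gives
$$1-2\mathbf P(\text{ruin})\le q_0+\frac{2M}{M_0}+\frac{3KH}M-\frac{\mathbf P(\mathcal D)}{2H}.\tag{4.5}$$

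**Step 4: the bonus.** Consider the plays with neither accident nor deviation. On such a play, a nonzero bonus can come only from the test $j$ of the first door.

*Races.* Since $\theta\in X$, (4.1) gives $q(\mathrm{win})\le\max q(\mathrm{lose})$ in the races of the clauses. The same holds in the races between a copy and its original. Let $c$ be the probability that a run selects a given losing chain.

Using Safe or Bold at site 0 only delays the next labelled action, or ends the game with no bonus. So a run is won without deviation with probability at most $c\,q(\mathrm{win})/H$. It returns to the door without deviation with probability at most
$$1-c\Big(q(\mathrm{win})/H+\sum q(\mathrm{lose})\Big).$$
Summing the geometric series, the race is won without deviation with probability at most $1/H$. Races therefore contribute at most $2N/H$ to the expected bonus.

*Questions.* Consider a finite history with first door $j$, without accident or deviation, that ends with P1's choice of a bet $\beta$. Given $\theta$ and the levels, its probability depends only on $\theta_{I_j}$ and $U_j$. Indeed, at the secret site P2 waits with probability $1-q_0^2-q_0^4$, whatever $\zeta_j$ is.

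The expected bonus from this bet is $\beta\zeta_j(q_0^2-q_0^4)$. Since $\zeta_j$ has mean zero and is independent of $(\theta_{I_j},U_j)$, the history contributes 0. Summing over histories, which is legitimate because the bonus is bounded, questions contribute 0.

On all other plays the bonus is at most $2N$. Thus
$$\mathbf E[\text{bonus}]\le2N\Big(q_0+\mathbf P(\mathcal D)+\frac2H\Big).\tag{4.6}$$

**Step 5: conclusion.** Under $\mathbf P$, Bold is almost surely used finitely often. All other actions outside absorbing states have rewards at most $K$. Hence, almost surely,
$$\limsup_{\lambda\to0}\bar r_\lambda\le K-2K\,1_{\text{ruin}}+\text{bonus}.$$
By Fatou's lemma, (4.5) and (4.6),
$$\inf_y\gamma(\sigma,y)\le(K+2N)q_0+\frac{2KM}{M_0}+\frac{3K^2H}M+\frac{4N}H+\Big(2N-\frac K{2H}\Big)\mathbf P(\mathcal D).$$
Each of the first three terms is at most $\frac1{200N}$. The fourth equals $\frac1{100N}$, and the last is 0. The total is at most $\frac1{40N}$, which completes the proof of Proposition 4.1. ∎

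### 4.4. Proofs of Theorem 2.2 and Corollary 2.3

*Proof of Theorem 2.2.* The game $\Gamma_n$ is computable from $n$. Replace each reward $r$ by $40Nr-1$. By Proposition 4.1, the new value is at most 0 if $n\in\mathcal N$, and at least 1 otherwise. A separating algorithm would therefore decide $\mathcal N$. ∎

*Proof of Corollary 2.3.* Let $\Gamma$ satisfy $V\le0$ or $V\ge1$. First decide whether $v>0$. If so, then $V\ge v>0$, and hence $V\ge1$.

Otherwise, add an initial stage in which P1 either enters $\Gamma$ or quits with absorbing payoff 0. The new game has $v'=\max(0,v)=0$ and $V'=\max(0,V)$. So $V'=v'$ if $V\le0$, and $V'\ge v'+1$ if $V\ge1$. An algorithm as in the corollary would thus contradict Theorem 2.2. ∎

## 5. Implications for robust MDPs

A robust MDP has finite sets $S$ and $A$, known rewards $r(s,a,s')$, and an uncertainty set $\mathcal U\subseteq\Delta(S)^{S\times A}$. The decision maker observes the states and his own actions. Nature picks one element of $\mathcal U$ for the whole play. The value is defined as in Definition 2.1, with $\mathcal U$ in place of the set of stationary strategies. The problem is *$s$-rectangular* if $\mathcal U$ is a product over states.

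**Rectangular uncertainty.** Every game $\Gamma$ gives such a problem, by splitting each stage in two. From $s$, action $a$ leads to a new state $(s,a,b)$ with probability $y_s(b)$, where nature chooses $y_s\in\Delta(B)$. From $(s,a,b)$, the next state is drawn from $p(\cdot\mid s,a,b)$, with no uncertainty. Both half-stages earn $r(s,a,b)$.

Policies correspond to strategies of P1, and elements of $\mathcal U$ to stationary strategies of P2. The three evaluations in (2.1) are unchanged. This proves the following.

**Corollary 5.1.** *Theorem 2.2 and Corollary 2.3 hold for $s$-rectangular robust MDPs in which the uncertainty set of each state is a simplex.*

Three consequences are worth recording.

- The average-reward value cannot be characterized by any effectively constructible finite system of polynomial equations and inequalities, since Tarski's procedure would then compute it. This excludes an $s$-rectangular analogue of the multichain Bellman equations.
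- No iterative method can converge to the value with a computable error bound on all instances.
- Blackwell optimality no longer certifies average optimality, as it does under $sa$-rectangularity [8]. In the proof of Corollary 2.3, quitting is Blackwell $\varepsilon$-optimal from the initial state for every $\varepsilon>0$. Yet no algorithm can tell whether it is average optimal or loses at least 1.

**Non-rectangular uncertainty.** When probabilities may be coupled across states, doors and races are unnecessary.

*Proof of Theorem 2.4.* Take $X=X_n$ from Proposition 3.1. We may assume $X\neq\emptyset$, since emptiness is decidable and implies $n\notin\mathcal N$. Set $\eta=1/(28|J|)$, and choose an integer $R$ with $e^{-2R\eta^2}\le\varepsilon$.

Write $X^R$ as a finite union of rational polytopes $P_k$. Nature picks a distribution $y$ over the pairs $(k,x)$, where $x$ is a vertex of $P_k$. Let $(\theta^1,\dots,\theta^R)$ be the mean of $x$ under $y$. Call $y$ *pure* if it charges a single index $k$. In that case every $\theta^t$ lies in $X$.

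The MDP has $R$ rounds. Its state records the round, the score and the current question. In round $t$, a question $j$ is drawn uniformly. The decision maker may sample any $i\in I_j$ as often as he likes. Each sample shows him, through an intermediate state, a bit with mean $(2+\theta^t_i)/4$. He ends the round with a bet $\beta=\pm1$, which scores one point with probability $(1+\beta\zeta_j(\theta^t))/2$.

If the final score is at least $(\frac12+\eta)R$, the play moves to the target, the absorbing state with reward 1. Otherwise an index $k$ is drawn from $y$ and recorded in the state. Further indices are then drawn from $y$, one per stage, and the play moves to the target as soon as one differs from $k$.

All transition probabilities are affine in $y$, so $\mathcal U$ is a rational polytope. The payoff is the probability of reaching the target.

Suppose that $n\notin\mathcal N$. In each round, the decision maker estimates $\theta^t_{I_j}$ from a fixed large number of samples, and bets with mean $\varphi_j$ of the estimate. If $y$ is not pure, he reaches the target almost surely. Let $y$ be pure. By uniform continuity, the sample size can be chosen independently of $y$ so that each round scores with probability at least
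$$\frac12+\frac1{2|J|}\cdot\frac17=\frac12+2\eta.$$
The rounds are independent, so Hoeffding's inequality gives a value of at least $1-\varepsilon$.

Suppose that $n\in\mathcal N$. Nature draws $\theta^1,\dots,\theta^R$ independently from $\mu$, and measurably selects a pure $y$ with this mean. The target can then be reached only through the score. Whatever the policy, each bet scores with probability $\frac12$ given the past. By Hoeffding's inequality, the value is at most $\varepsilon$. ∎

**Open questions.** Theorem 2.4 holds for upper as well as lower long-run evaluations, since the average reward converges on every play. Theorem 2.2 covers the three lower evaluations in (2.1). Our doors do not work for upper evaluations, such as the expected upper limit used as the main definition in [8], and we leave that case open. Also, once the rewards in Theorem 2.2 are rescaled to $[0,1]$, the gap depends on the game. We do not know whether it can be made a universal constant, as it is in Theorem 2.4.
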